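\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\wis}[1]{\mathop{\mathtt{#1}}\nolimits}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Affine charts for the blow-up of \\ 3-dimensional Sklyanin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $A$ be a $3$-dimensional Sklyanin algebra at a point of order $n$ prime to $3$, and let $B$ be its blow-up algebra at the augmentation ideal. De Laet and Le Bruyn showed that $\wis{proj} Z(B)$ is singular exactly along an elliptic curve, where it is of type $\C \times \C^2/\Z_n$. We give a short commutative proof. A monomial substitution turns each of three affine charts into a hypersurface in $\C^2 \times \C^2/\Z_n$, and the Jacobian criterion does the rest.
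\end{abstract}

\maketitle

\section{Introduction}

Sklyanin algebras form the generic family of quadratic algebras in the classification of regular algebras of dimension $3$ by M. Artin, W. Schelter, J. Tate and M. Van den Bergh \cite{AS}, \cite{ATV1}. Those which are finite over their center have been studied through their graded modules \cite{ATV2}, \cite{Artin}, their representation schemes \cite{DL} and their Poisson geometry \cite{WWY}.

Take $p=[a:b:c] \in \PP^2$ such that the cubic $abc(T_0^3+T_1^3+T_2^3)-(a^3+b^3+c^3)T_0T_1T_2$ defines a smooth curve $E$, and take $[1:-1:0]$ as the origin of $E$. The Sklyanin algebra $A$ of $(E,p)$ is the graded $\C$-algebra with generators $x,y,z$ of degree one and relations
\[
\begin{cases}
a xy + b yx + c z^2 = 0 \\
a yz + b zy + c x^2 = 0 \\
a zx + b xz + c y^2 = 0.
\end{cases}
\]
As in \cite{DL}, we suppose throughout that $p$ has finite order $n$ with $(n,3)=1$. Smoothness of $E$ forces $abc \neq 0$, so $n \geq 2$. By a theorem of S. P. Smith and J. Tate \cite{ST}, the center of $A$ is the graded ring
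\begin{equation} \label{center}
R = Z(A) = \frac{\C[x',y',z',c_3]}{(c_3^n - f(x',y',z'))},
\end{equation}
where $x',y',z'$ have degree $n$, $c_3$ has degree $3$, and $f$ is a cubic form defining a smooth curve $E' \simeq E/\langle p \rangle$ in the plane with coordinates $[x':y':z']$. This presentation is also the starting point of \cite{DL}. It is the only result on Sklyanin algebras used in our proof.

Let $\tau \in \wis{spec} R$ be the vertex $x'=y'=z'=c_3=0$. In order to improve the singularity at $\tau$, K. De Laet and L. Le Bruyn introduced the algebra
\[
B = \bigoplus_{k \geq 0} \mathfrak{m}^k t^k \subset A[t], \qquad \mathfrak{m}=(x,y,z),
\]
graded by the powers of the central variable $t$. We write $\C^2/\Z_n$ for the quotient by the action $(w,s) \mapsto (\zeta^3 w, \zeta^{-1} s)$ of the $n$-th roots of unity, and $o$ for the image of the origin. We will reprove their main result \cite[Theorem 3]{DL}, in the following form.

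\begin{theorem} \label{main}
Let $X = \wis{proj} Z(B)$ and let $\pi : X \to \wis{spec} Z(A)$ be the canonical map.
\begin{enumerate}
\item The map $\pi$ is projective and is an isomorphism over the complement of $\tau$. The fiber $\pi^{-1}(\tau)$, with its reduced structure, is the plane $\PP^2$ with coordinates $[x':y':z']$.
\item The singular locus of $X$ is the curve $E'$ in this plane.
\item Every point of $E'$ has a Zariski neighborhood in $X$ with an \'etale map to $\C \times \C^2/\Z_n$ which sends the point into $\C \times \{ o \}$.
\end{enumerate}
\end{theorem}

The proof in \cite{DL} regards $X$ as a quotient of the scheme of semi-stable $n$-dimensional representations of $B$, using Procesi's reconstruction theorem \cite{Procesi}. It locates the Azumaya locus of $A$ by means of the classification of fat points \cite{Artin}, and shows by a tangent space computation that the representation scheme is smooth. It then finds the stabilizers and their weights $3$ and $-1$, and applies Luna's slice theorem \cite{Luna} in the graded form of \cite{BS} to obtain a local model for $X \times \C$.

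None of these steps is needed here. We observe that $Z(B)$ is the Rees algebra of the degree filtration of $R$, so that $X$ is a weighted blow-up of the hypersurface \eqref{center}, and we write down its charts. Such blow-ups of graded rings are classical, see M. Demazure \cite{Demazure} and M. Tomari and K. Watanabe \cite{TW}. So is the device of describing them locally by cyclic quotients, for which see J. Koll\'ar \cite[\S 2]{Kollar}. What we add is that this device alone proves Theorem~\ref{main}, with an explicit \'etale map. The computation is done in full below and does not rely on those papers.

\section{Central elements and affine charts}

For a $\Z$-graded ring $\Lambda$ we put $\Lambda_{\geq k} = \bigoplus_{d \geq k} \Lambda_d$. The ring $R$ and its localizations always carry the grading inherited from $A$.

\begin{lemma} \label{charts}
We have $Z(B) = \bigoplus_{k \geq 0} R_{\geq k} t^k$, and this is a finitely generated $R$-algebra. The scheme $X$ is covered by the three affine open sets
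\[
U_{\ell} = \{ \ell t^n \neq 0 \} = \wis{spec} R[\ell^{-1}]_{\geq 0}, \qquad \ell \in \{ x',y',z' \}.
\]
\end{lemma}

\begin{proof}
Since $A$ is generated in degree one, $\mathfrak{m}^k = A_{\geq k}$. An element $\sum a_k t^k$ of $B$ commutes with $A \subset B$ exactly when all $a_k$ lie in $R$, and in that case it is central in $A[t]$. This gives the formula for $Z(B)$.

Given a monomial of degree at least $k$ in $x',y',z',c_3$, we can distribute $t^k$ over its factors so that no factor receives an exponent larger than its degree. Hence $Z(B)$ is generated over $R$ by the elements $\ell t^j$ with $1 \leq j \leq n$ and $c_3 t^j$ with $1 \leq j \leq 3$. These satisfy
\[
(\ell t^j)^n = \ell^{n-j} (\ell t^n)^j, \qquad
(c_3 t^j)^{3n} = c_3^{n(3-j)} f(x't^n,y't^n,z't^n)^j .
\]
A prime ideal containing $x't^n$, $y't^n$ and $z't^n$ therefore contains all these generators, so the three open sets cover $X$. Finally, the regular functions on $U_{\ell}$ are the fractions $h t^{nk}/(\ell t^n)^k = h/\ell^k$ with $k \geq 0$ and $h \in R_{\geq nk}$, and these make up $R[\ell^{-1}]_{\geq 0}$.
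\end{proof}

The three charts play the same role, so we work with $U = U_{x'}$ and put
\[
u = y'/x', \qquad v = z'/x', \qquad F(u,v) = f(1,u,v).
\]
The coordinate ring $S$ of $\C^2/\Z_n$ has as a basis the monomials
\begin{equation} \label{basis}
w^i s^d \qquad \text{with} \quad i,d \geq 0 \quad \text{and} \quad d \equiv 3i \pmod n .
\end{equation}

\begin{lemma} \label{hypersurface}
The substitution $x' = s^n$, $c_3 = w s^3$ induces an isomorphism
\[
R[x'^{-1}]_{\geq 0} \simeq \frac{S[u,v]}{(F(u,v) - w^n)}.
\]
That is, $U$ is the hypersurface $F(u,v)=w^n$ in $\C^2 \times \C^2/\Z_n$.
\end{lemma}

\begin{proof}
Let $\Lambda = \C[x'^{\pm 1},c_3]$. Dividing the relation in \eqref{center} by $x'^3$ gives
\[
R[x'^{-1}] = \Lambda[u,v]/(F(u,v) - c_3^n x'^{-3}).
\]
The variables $u,v$ and the relation have degree zero, so $R[x'^{-1}]_{\geq 0}$ is obtained by replacing $\Lambda$ with $\Lambda_{\geq 0}$ on the right. The substitution sends the monomial $c_3^i x'^j$, of degree $d = 3i+nj$, to $w^i s^d$. It thus maps the monomial basis of $\Lambda_{\geq 0}$ bijectively onto the basis \eqref{basis}. So $\Lambda_{\geq 0} \simeq S$, and $c_3^n x'^{-3}$ corresponds to $w^n$.
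\end{proof}

\section{Locating the singularities}

It remains to apply the Jacobian criterion to this hypersurface. For this we recall two standard properties of the quotient surface.

\begin{lemma} \label{surface}
The singular locus of $\C^2/\Z_n$ is $\{ o \}$. The differential of the function $w^n$ is non-zero at every point where $w^n \neq 0$.
\end{lemma}

\begin{proof}
As $3$ and $-1$ are prime to $n$, the group acts freely on $\C^2 - \{ 0 \}$, and the quotient map is \'etale there. This gives smoothness away from $o$, and also the second claim, since $d(w^n) = n w^{n-1} dw$ on $\C^2$. Choose $0<r<n$ with $r \equiv 3 \pmod n$. None of $w^n$, $s^n$, $ws^r$ is a product of two non-constant monomials from \eqref{basis}. The cotangent space at $o$ thus has dimension at least $3$, and $o$ is singular.
\end{proof}

\vskip 3mm
\noindent
{\bf Proof of Theorem~\ref{main} :} (1) The map $\pi$ is projective because $Z(B)$ is finitely generated over its degree zero part $R$. If $h \in R$ is non-zero and homogeneous of positive degree, then $ht \in Z(B)$, whence $Z(B)[h^{-1}] = R[h^{-1}][t]$. So $\pi$ is an isomorphism over $\{ h \neq 0 \}$, and these sets cover the complement of $\tau$.

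By Lemma~\ref{charts}, $[x't^n:y't^n:z't^n]$ is a morphism $\rho : X \to \PP^2$. The preimage of the affine plane $\{ x' \neq 0 \}$ is $U$, and there $\rho$ is given by $(u,v)$. In the coordinates of Lemma~\ref{hypersurface} we have
\[
\pi = (x',y',z',c_3) = (s^n, \ u s^n, \ v s^n, \ w s^3),
\]
so $\pi^{-1}(\tau) \cap U$ is the set where $s^n=0$. The monomials \eqref{basis} with $d>0$ span the radical of $s^n S$, and the quotient of $S$ by this ideal is $\C[w^n]$ because $(n,3)=1$. The reduced fiber in $U$ therefore has coordinate ring
\[
\C[u,v,w^n]/(F(u,v)-w^n) = \C[u,v].
\]
The same holds in the other two charts, so $\rho$ maps the reduced fiber isomorphically onto $\PP^2$. Under this identification $E' \cap U$ is the set where $s^n = F = 0$, that is, where $s^n=w^n=0$. In other words, a point $\xi = (u_0,v_0,\sigma)$ of $U \subset \C^2 \times \C^2/\Z_n$ lies on $E'$ if and only if $\sigma = o$.

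(2) and (3). Let $\xi = (u_0,v_0,\sigma) \in U$. If $F(u_0,v_0) \neq 0$, then $w^n \neq 0$ at $\sigma$, so $\xi \notin E'$. By Lemma~\ref{surface}, $\C^2 \times \C^2/\Z_n$ is smooth at $\xi$ and $F-w^n$ has non-zero differential there. Hence $U$ is smooth at $\xi$.

If $F(u_0,v_0)=0$, then a partial derivative of $F$ is non-zero at $(u_0,v_0)$, as the cubic $f=0$ is smooth. Say it is $\partial F/\partial v$. The ring of $U$ arises from $S[u]$ by adjoining one variable $v$ subject to one equation $F(u,v)-w^n=0$, whose derivative in $v$ is $\partial F/\partial v$. So the projection
\[
U \longrightarrow \C \times \C^2/\Z_n, \qquad (u,v,\sigma) \mapsto (u,\sigma)
\]
is \'etale on the neighborhood $\{ \partial F/\partial v \neq 0 \}$ of $\xi$. By Lemma~\ref{surface}, $\xi$ is singular exactly when $\sigma = o$, that is, when $\xi \in E'$. For such a point the projection is the map required in (3). \hfill $\square$

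\vskip 3mm

\begin{remark}
In \cite{DL} the surface singularity is also written as a hypersurface. In our notation its ring is the subring of $S$ generated by $\alpha = w^n$, $\beta = s^n$ and $\gamma = ws^3$, with relation $\gamma^n = \alpha \beta^3$. This hypersurface is singular along the line $\beta=\gamma=0$, so it is not normal, and $\C^2/\Z_n$ is its normalization. The equation should be read in that sense; the statement of \cite[Theorem 3]{DL} is not affected.
\end{remark}

\begin{remark}
The condition $(n,3)=1$ cannot be dropped. When $3$ divides $n$, the variety $\wis{spec} Z(A)$ is singular along three curves \cite{WWY}. Since $\pi$ is still an isomorphism away from $\tau$, the singular locus of $X$ is then not contained in the exceptional fiber.
\end{remark}

\begin{remark}
Lemmas~\ref{charts} and~\ref{hypersurface} hold for any algebra generated in degree one whose center has the form \eqref{center}, and smoothness of the cubic was used only at the point under consideration. For the quantum polynomial ring in three variables at a primitive $n$-th root of unity, with $n \geq 2$ prime to $3$, one has $f=x'y'z'$. The same proof then shows that the singular points of $X$ in the exceptional plane form a triangle, and are of type $\C \times \C^2/\Z_n$ away from its vertices. This was obtained with local quivers by K. De Laet \cite[Theorem 1.2]{DeLaet}.
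\end{remark}

\end{document}
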